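\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Matching groups and commuting involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's theorem on the matching groups of
graphs. The embedding of these groups in right-angled Artin groups and
their biautomaticity are derived from one action by involutions,
without CAT(0) geometry. The embedding argument extends to gliding
systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a matching in a graph $\Gamma$, that is, a set of edges no
two of which share a vertex. If the edges of an even cycle $s$ lie
alternately in $A$ and outside $A$, then the symmetric difference $sA$
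of $s$ and $A$ is again a matching. The passage from $A$ to $sA$ is
called \emph{gliding}. Sequences of glidings leading from $A$ back to
$A$ form a group, once we agree that two successive glidings along the
same cycle cancel and that glidings along vertex-disjoint cycles
commute. This is the \emph{matching group} $\pi_A$ of Turaev \cite{Tu};
its precursors appear in \cite{STCR}, \cite{Tu0}.

The main result of \cite{Tu} says that for finite $\Gamma$ the group
$\pi_A$ embeds in a finitely generated right-angled Artin group and in
some $SL_n(\ZZ)$; that it is torsion-free, biorderable, residually
nilpotent, residually finite, and biautomatic; that it obeys the Tits
alternative; and that its word and conjugacy problems are solvable.
The proof is geometric. Turaev builds cubed complexes from abstract
gliding systems, finds a criterion for their nonpositive curvature,
and constructs local isometries to Salvetti complexes. He then applies
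three theorems of CAT(0) geometry: the $\pi_1$-injectivity of local
isometries (see \cite{CW}), the Niblo--Reeves theorem \cite{NR}, and
the Sageev--Wise theorem \cite{SW}.

We prove the whole result with none of these steps. To each even cycle
$s$ we attach the instruction
\begin{center}
\emph{glide along $s$ if this is possible, and otherwise do nothing.}
\end{center}
It defines an involution of the set of classes of gliding sequences
issuing from $A$, and vertex-disjoint cycles give commuting
involutions. So a right-angled Coxeter group acts on this set. Each
class is recovered by letting its own word act on the empty sequence,
and the embedding theorem follows. The same action shows that a
shortest word for an element of the image never uses the clause ``do
nothing''. This allows $\pi_A$ to inherit a biautomatic structure from
the Coxeter group.

The proof of the embedding theorem quotes no results at all. The other
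properties are then read off from standard facts about right-angled,
linear, and biautomatic groups. We also check that Turaev's complex is
nonpositively curved, although nothing else in the paper depends on
this. Finally, a variant of the action proves the embedding theorem
for general gliding systems \cite[Theorem 5.3]{Tu} and shows that two
of its hypotheses are superfluous.

The ingredients of the argument have a history. Distinguishing words
by their action on the empty word is van der Waerden's trick
\cite{vdW}. The rule ``move if possible'' underlies the canonical
completion and retraction of Haglund and Wise \cite{HW}. It is explicit
in Shepherd's imitator construction \cite[Section 3]{Sh}, whose
homotopy invariance is the closest relative of our
Lemma~\ref{action}; see also Dani and Levcovitz \cite[Section 9]{DL}.
These authors start from a local isometry or a subgroup and produce
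covers and retractions. Here the rule is applied directly to
matchings, and produces the embedding itself. Another combinatorial
route to the embedding would go through Genevois's theorem on special
colorings \cite[Theorem 4.1]{Ge}, and our admissible words correspond
to his legal words. That route rests on the normal form theorem for
right-angled Artin groups, which our proof of the embedding does not
need.

Section~\ref{prelim} fixes notation and lists the facts we quote.
Section~\ref{core} contains the action and the embedding theorem, and
Section~\ref{finite} completes the proof of Turaev's theorem. Gliding
systems are treated in Section~\ref{systems}. The appendix verifies a
known property of right-angled Coxeter groups in the form we use.

\section{Preliminaries on right-angled groups}\label{prelim}

\subsection{Artin and Coxeter groups}\label{groups}
Let $C$ be a set with a symmetric irreflexive relation called
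\emph{independence}. The \emph{right-angled Artin group} and the
\emph{right-angled Coxeter group} of $C$ are
\begin{align*}
\A&=\langle\, g_s\ (s\in C)\mid g_sg_t=g_tg_s
   \text{ for independent } s,t\,\rangle,\\
W&=\langle\, s\ (s\in C)\mid s^2=1 \text{ for all } s,\ st=ts
   \text{ for independent } s,t\,\rangle .
\end{align*}
The formula $g_s\mapsto s$ defines a homomorphism $\A\to W$. In a word
over $C$, a \emph{swap} exchanges two adjacent independent letters.
A word is \emph{reduced} if no shorter word represents the same
element of $W$.

\subsection{Standard facts}\label{facts}
Suppose that $C$ has $n<\infty$ elements. The following facts are used
only in the proof of Theorem~\ref{main}.

\begin{itemize}
\item[(F1)] The group $\A$ is residually nilpotent \cite{DK} and
biorderable \cite{DT}. Any two non-commuting elements of $\A$ generate
a free group of rank two \cite{Ba}.

\item[(F2)] The geometric representation embeds $W$ in $GL_n(\ZZ)$,
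see \cite[Sections 5.3, 5.4]{Hu}. Abelian subgroups of $GL_n(\ZZ)$ are
finitely generated (Mal'cev), see \cite[Chapter 2]{Se}.

\item[(F3)] The group $W$ has a biautomatic structure $L$ whose
alphabet $K$ is a finite set of words over $C$, such that every member
of $L$, spelled out over $C$, is reduced. (See the appendix for the
definition and a proof.)

\item[(F4)] If $L$ is a biautomatic structure on a group and the words
of $L$ representing elements of a subgroup $H$ form a regular language,
then $H$ is biautomatic \cite[Theorem 3.1]{GS}. In a biautomatic group
the word and conjugacy problems are solvable \cite[Chapter 2]{Ep}.
\end{itemize}

\section{Glidings and involutions}\label{core}

Throughout this section, $A$ is a matching in a graph $\Gamma$. The
graph has no loops, but it may be infinite and may have multiple edges.

\subsection{Alternating cycles}\label{cycles}
Let $C$ be the set of \emph{even cycles} of $\Gamma$, that is, of edge
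sets of embedded circles of even length. Two cycles are
\emph{independent} if they share no vertex. Let $\A$ and $W$ be the
resulting right-angled groups.

Given a matching $B$, we call $s\in C$ \emph{$B$-alternating} if
$B\cap s$ consists of every second edge of $s$. In this case the edges
of $B\cap s$ cover all vertices of $s$, so no other edge of $B$ touches
$s$. Hence the symmetric difference $sB$ is a matching which covers the
same vertices as $B$. We need two observations.

\begin{itemize}
\item[(a)] If $s$ is $B$-alternating, then $s$ is $sB$-alternating and
$s(sB)=B$.
\item[(b)] If $t$ is $B$-alternating and $s$ is independent of $t$,
then $tB\cap s=B\cap s$. So $s$ is $tB$-alternating if and only if it
is $B$-alternating.
\end{itemize}

\subsection{The matching group}\label{words}
A word $s_1\cdots s_m$ over $C$ is \emph{admissible} if there are
matchings $A=A_0,A_1,\dots,A_m$ such that $s_i$ is
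$A_{i-1}$-alternating and $A_i=s_iA_{i-1}$ for all $i$. We call $A_m$
the \emph{end} of the word. Two admissible words are \emph{equivalent}
if they are joined by a chain of admissible words, each obtained from
the preceding one by a swap or by insertion or deletion of a subword
$ss$. Equivalent words have the same end.

Let $P$ be the set of equivalence classes and let $o\in P$ be the class
of the empty word. The classes with end $A$, multiplied by
concatenation, form the matching group $\pi_A\subset P$. Evaluation of
words in $W$ gives a map
$$\lambda:P\to W$$
whose restriction to $\pi_A$ is a homomorphism.

This homomorphism lifts to $\A$. As in \cite{Tu}, choose an edge $e_s$
in each $s\in C$, and assign to an admissible word $s_1\cdots s_m$ the
element $g_{s_1}^{\nu_1}\cdots g_{s_m}^{\nu_m}$, where $\nu_i=1$ if
$e_{s_i}\in A_i$ and $\nu_i=-1$ otherwise. The two letters of a subword
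$ss$ receive opposite signs, and by (b), swapped letters keep their
signs. We obtain the \emph{typing homomorphism} $\mu:\pi_A\to\A$. Its
composition with $\A\to W$ is $\lambda\vert_{\pi_A}$.

\subsection{The action}
The injectivity of $\lambda$ is not automatic, because a derivation of
an equality in $W$ may pass through inadmissible words. We therefore
give a meaning to all words. For $p\in P$ with end $B$ and for
$s\in C$, put
\begin{equation}\label{rule}
p\cdot s=
\begin{cases}
ps &\text{if $s$ is $B$-alternating},\\
p &\text{otherwise},
\end{cases}
\end{equation}
where $ps$ is the class obtained by appending the letter $s$ to a word
in $p$.

\begin{lemma}\label{action}
Formula \eqref{rule} defines a right action of $W$ on $P$.
\end{lemma}

\begin{proof}
Let $p\in P$ have end $B$. If $s$ is $B$-alternating, then
$(p\cdot s)\cdot s=pss=p$ by (a). Otherwise $s$ fixes $p$. Thus $s$
acts as an involution.

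Let $s,t$ be independent. By (b), applying one of them does not change
which line of \eqref{rule} is used for the other. If both are
$B$-alternating, then $(p\cdot s)\cdot t=pst=pts=(p\cdot t)\cdot s$.
If only one is, say $s$, then both sides equal $ps$. If neither is,
then both sides equal $p$.
\end{proof}

\begin{theor}\label{embed}
{\rm (i)} The map $\lambda:P\to W$ is injective. Consequently, so is
the typing homomorphism $\mu:\pi_A\to\A$.

{\rm (ii)} For any $p\in P$, every reduced word representing
$\lambda(p)$ is admissible and belongs to the class $p$.
\end{theor}

\begin{proof}
When the letters of an admissible word are applied to $o$ in turn, only
the first line of \eqref{rule} occurs. Therefore
$$o\cdot\lambda(p)=p\qquad\text{for all } p\in P.$$
This proves (i).

Let $w$ be a reduced word representing $\lambda(p)$. Apply its letters
to $o$ in turn, and erase those for which the second line of
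\eqref{rule} occurs. What remains is an admissible word $w'$ in the
class $o\cdot\lambda(p)=p$. Hence $w'$ also represents $\lambda(p)$.
Since $w$ is reduced, nothing has been erased. This proves (ii).
\end{proof}

\section{Properties of the matching groups}\label{finite}

\subsection{The main theorem}
Let $\Gamma_A$ be the subgraph of $\Gamma$ induced on the vertices
covered by $A$. All cycles occurring in admissible words lie in
$\Gamma_A$, so replacing $\Gamma$ with $\Gamma_A$ does not change
$\pi_A$.

\begin{theor}[Turaev]\label{main}
Suppose that $\Gamma$, or just $\Gamma_A$, is finite. Then:

{\rm (i)} $\pi_A$ embeds in a finitely generated right-angled Artin
group, and in $SL_{n+1}(\ZZ)$ where $n$ is the number of even cycles of
$\Gamma_A$;

{\rm (ii)} $\pi_A$ is biorderable, torsion-free, residually nilpotent,
and residually finite;

{\rm (iii)} every subgroup of $\pi_A$ is free abelian of finite rank or
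contains a free group of rank two;

{\rm (iv)} $\pi_A$ is biautomatic, and its word and conjugacy problems
are solvable.
\end{theor}

\begin{proof}
We may assume that $\Gamma=\Gamma_A$. By Theorem~\ref{embed}(i), the
group $\pi_A$ embeds both in $\A$ and in $W$. By (F2), $W$ embeds in
$GL_n(\ZZ)$, which embeds in $SL_{n+1}(\ZZ)$ via
$M\mapsto M\oplus(\det M)$. This gives (i).

Biorderability and residual nilpotence pass from $\A$ to its subgroups,
and a biorderable group has no torsion. Reducing matrices modulo primes
gives residual finiteness. This proves (ii). A non-abelian subgroup of
$\pi_A$ contains a free group of rank two by (F1). An abelian one is
torsion-free and, by (F2), finitely generated. This proves (iii).

Take $K$ and $L$ as in (F3). Let $R$ be the set of words over $K$
which, spelled out over $C$, are admissible and have end $A$. The
language $R$ is regular: it is recognized by the automaton whose states
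are the finitely many matchings in $\Gamma$, whose transitions perform
the prescribed glidings, and whose initial and only accepting state is
$A$. Every word in $R$ represents an element of $\lambda(\pi_A)$.
Conversely, by Theorem~\ref{embed}(ii), every word in $L$ representing
an element of $\lambda(\pi_A)$ lies in $R$. So the words of $L$
representing elements of $\lambda(\pi_A)\cong\pi_A$ form the regular
language $L\cap R$. Now (F4) gives (iv).
\end{proof}

\subsection{The dimer complex}
It remains to recover the geometric description of $\pi_A$. Here
$\Gamma$ may be infinite. Let $\D$ be the set of matchings covering the
same vertices as $A$. Take $B\in\D$ and a set $S$ of $k\geq 0$ pairwise
independent $B$-alternating cycles. Gliding $B$ along the subsets of
$S$ gives a set $Q(B,S)\subset\D$ of $2^k$ matchings, which we regard
as the vertices of a $k$-cube. The set $Q(B,S)$ determines $S$: its
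elements are the minimal non-empty symmetric differences of two
vertices. By (a) and (b), $Q(B',S)=Q(B,S)$ for every vertex $B'$. The
faces of the cube are the sets $Q(B',S')$ with $S'\subset S$.

Gluing these cubes along common faces gives the \emph{dimer complex}
$X$ of $\Gamma_A$, which is compact if $\Gamma_A$ is finite. It is the
complex of \cite{Tu}, since a cycle that is the symmetric difference
of two matchings is alternating for both. A cubed complex is
\emph{nonpositively curved} if each vertex link is a simplicial complex
in which any finite set of pairwise adjacent vertices spans a simplex.
The following is \cite[Theorem 6.3]{Tu}; the same direct check is made
for facial cycles in \cite[Section 4]{WK}.

\begin{theor}\label{npc}
The complex $X$ is nonpositively curved, and $\pi_1(X,A)=\pi_A$.
\end{theor}

\begin{proof}
The cubes of $X$ are embedded, and those containing a vertex $B$ are
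the $Q(B,S)$, one for each $S$. So the link of $B$ is the simplicial
complex whose vertices are the $B$-alternating cycles and whose
simplices are the finite sets of pairwise independent ones. As this is
a condition on pairs, $X$ is nonpositively curved. Edge paths starting
at $A$ are admissible words, backtracks are subwords $ss$, and moves
across squares are swaps. Hence the edge-path group of $X$ at $A$ is
$\pi_A$.
\end{proof}

\subsection{Remarks}
1. Let $A'\subset A$ be matchings in $\Gamma$. A word admissible for
$A'$ is admissible for $A$, and this defines a homomorphism
$\pi_{A'}\to\pi_A$ commuting with the maps to $W$. By
Theorem~\ref{embed} it is injective. For finite graphs this is stated
in \cite[Section 8.2]{Tu}.

2. The end of $p\cdot s$ depends only on $s$ and the end of $p$. So,
for finite $\Gamma$, the elements $h\in W$ with $o\cdot h\in\pi_A$ form
a subgroup of finite index. On this subgroup, $h\mapsto o\cdot h$ is a
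homomorphism to $\pi_A$, because left multiplication by $\pi_A$ on $P$
commutes with \eqref{rule}. It is left inverse to $\lambda$. This is
the form taken here by the retractions of \cite{HW}, \cite{DL},
\cite{Sh}.

\section{Extension to gliding systems}\label{systems}

\subsection{Glide groups}
We recall the setting of \cite[Sections 3--5]{Tu}. A \emph{gliding
system} in a group $G$ is a set $\G\subset G\setminus\{1\}$ of
\emph{glides}, closed under inversion, with a symmetric independence
relation. One requires that if $s,t$ are independent, then so are
$s^{-1},t$, and $st=ts\neq1$. In particular, independence is
irreflexive. Let $\A$ be the right-angled Artin group of $\G$.

A set $\D\subset G$ determines a \emph{glide complex} $X_\D$, of which
we need only the 2-skeleton. Its vertex set is $\D$. There is one edge
for each pair $\{B,sB\}\subset\D$ with $s\in\G$, and one square for
each 4-cycle $B,sB,stB,tB$ in $\D$ with $s,t$ independent. The
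\emph{square condition} demands that $stB\in\D$ whenever $s,t$ are
independent and $B,sB,tB\in\D$. An \emph{orientation} of $\D$ directs
the edges so that opposite sides of each square are parallel.

Let $\D$ be oriented. If an edge is directed from $B$ to $sB$, label
the step from $B$ to $sB$ by $g_s$ and the reverse step by $g_s^{-1}$.
A step from $B$ labeled $g_s^{\nu}$ leads to $s^{\nu}B$, so it is
unique if it exists. Parallel steps in a square have equal labels.
Multiplying the labels along an edge path therefore gives an element of
$\A$ depending only on the homotopy class $p$ of the path relative to
its endpoints. We denote it $\mu(p)$. On loops at $A\in\D$, this is the
\emph{typing homomorphism}.

\subsection{The embedding theorem}
The next theorem is proved in \cite[Theorem 5.3]{Tu} under two further
assumptions: that $\D$ is regular, and that the size of sets of
pairwise independent glides is bounded. A vertex may now have two
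outgoing steps labeled $g_s$ and $g_s^{-1}$, so rule \eqref{rule} must
be modified. We keep a current direction for each glide and reverse it
when the way is blocked. This is the familiar way to dilate a partial
bijection to a bijection of a doubled set.

\begin{theor}\label{general}
If $\D\subset G$ is oriented and satisfies the square condition, then
$\mu:\pi_1(X_\D,A)\to\A$ is injective for every $A\in\D$.
\end{theor}

\begin{proof}
Let $s,t$ be independent and let a step labeled $g_t^{\pm1}$ lead from
$B$ to $B'$. If a step labeled $g_s^\nu$ leaves $B$, then the two steps
span a square, and so a step labeled $g_s^\nu$ leaves $B'$. Exchanging
$B$ and $B'$ gives the converse. This replaces observation (b).

Let $P$ be the set of homotopy classes of edge paths starting at $A$,
and let $o$ be the class of the constant path. Write $pg_s^\nu$ for $p$
followed by the step labeled $g_s^\nu$, if there is one. For
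$(p,\varepsilon)\in P\times\{\pm1\}^{\G}$ and $\nu=\pm1$, put
$$
(p,\varepsilon)\cdot g_s^{\nu}=
\begin{cases}
(pg_s^{\nu\varepsilon(s)},\varepsilon)
   &\text{if $pg_s^{\nu\varepsilon(s)}$ is defined},\\
(p,\varepsilon^s)&\text{otherwise},
\end{cases}
$$
where $\varepsilon^s$ is $\varepsilon$ with the sign at $s$ reversed.
The map $g_s^{-\nu}$ undoes $g_s^{\nu}$. Indeed, in the first case it
retraces the step, and in the second case it tries the same missing
step and restores the sign.

If $s,t$ are independent, then $g_t$ changes neither $\varepsilon(s)$
nor the availability of steps labeled $g_s^{\pm1}$, and vice versa. So
each of $g_s,g_t$ uses the same line of the definition in either order
of application. If both make a step, the two resulting paths are
homotopic across a square. If at most one does, the two results are
identical. Thus we have an action of $\A$.

For the constant function $\varepsilon=1$ and any $p\in P$, we have
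$(o,1)\cdot\mu(p)=(p,1)$. Hence $\mu(p)$ determines $p$.
\end{proof}

\appendix

\section{A biautomatic structure on $W$}

The biautomaticity of $W$ is well known, see \cite{HM}, \cite{NR}. We
verify the precise statement (F3) using the normal form of Cartier and
Foata \cite{CF}. The only input is Tits's solution of the word problem
\cite[Theorem 3.4.2]{Da}: a word is reduced unless swaps can make two
equal letters adjacent, and any two reduced words for the same element
are related by swaps.

Let $K$ be a finite alphabet representing a generating set of a group,
closed under inversion, and let $d$ be the left-invariant word metric.
Let $L$ be a regular language over $K$ containing exactly one word for
each group element $x$. Write $x_k$ for the element represented by the
first $k$ letters of this word, with $x_k=x$ if the word is shorter.
Then $L$ is a \emph{biautomatic structure} if the distances
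$$d((xa)_k,x_k)\quad\text{and}\quad d((ax)_k,ax_k)$$
are bounded independently of $x$, $k$, and $a\in K$.

Let $C$ be finite. Say that $s$ \emph{depends} on $t$ if $s,t$ are not
independent; this includes $s=t$. Let $K$ consist of the non-empty sets
of pairwise independent elements of $C$, each written as a word in some
fixed order. These words represent involutions of $W$. Let $L$ consist
of the words $F_1\cdots F_m$ over $K$, $m\geq0$, such that for each
$k<m$ the set $F_{k+1}$ is disjoint from $F_k$ and each of its elements
depends on some element of $F_k$. This condition involves only
consecutive letters, so $L$ is regular.

Every word of $L$ is reduced when spelled out. Indeed, suppose that
$s\in F_i\cap F_j$ with $i<j$. Then $i<j-1$, and $F_{j-1}$ contains a
letter $t\neq s$ on which $s$ depends. This letter stays between the
two occurrences of $s$ under all swaps.

Define the \emph{height} of an occurrence of a letter in a word over
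$C$ to be the maximal length of a subsequence ending there in which
each term depends on the preceding one. Swaps preserve heights. Of two
dependent letters, the later one is higher. Hence a reduced word can be
sorted by height using swaps, and the letters of height $k$ form a set
$F_k\in K$. Each element of $F_{k+1}$ depends on an element of $F_k$,
and $F_k\cap F_{k+1}=\emptyset$ as the word is reduced. So every
$x\in W$ is represented by a word $w=F_1\cdots F_m\in L$. Conversely,
in a word of $L$ the letters of $F_k$ have height $k$. By Tits's
theorem, $w$ is therefore unique, and $x_k$ is represented by the
letters of height at most $k$, taken in their order, in any reduced
word for $x$.

It suffices to bound the two distances for $a=s\in C$. The relators of
$W$ have even length, so multiplication by $s$ changes the length of a
reduced word by exactly one. Exchanging $x$ with $xs$, respectively
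$sx$, we may assume that $ws$, respectively $sw$, is reduced. In $ws$
the letters of $w$ keep their heights, so $(xs)_k$ is $x_k$ or $x_ks$.
In $sw$ the first letter has height $1$, and the heights of the letters
of $w$ grow by $0$ or $1$. So for $k\geq1$,
$$(sx)_k=s\,x_{k-1}T\quad\text{and}\quad sx_k=s\,x_{k-1}F_k$$
for some $T\subset F_k$, where $F_k=\emptyset$ if $k>m$. For $k=0$
these elements are $1$ and $s$. In all cases the distance is at most
$1$, and (F3) follows.

\end{document}
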